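\documentclass[a4paper,11pt]{article}
\usepackage{jheppub}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}
\newcommand{\be}{\begin{equation}}
\newcommand{\ee}{\end{equation}}
\newcommand{\p}{\partial}
\newcommand{\av}[1]{\left\langle #1\right\rangle}

\title{Nonlinear conductivities of holographic interfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\abstract{
We study charge transport at a holographic interface driven by an electric field of arbitrary strength. The system is a probe D5-brane in the black D3-brane geometry, with a mass and a chemical potential that depend on position. We show that the DBI current obeys an exact local Ohm's law on the horizon of the open string metric, however inhomogeneous that horizon is. This expresses the nonlinear DC conductivities, both across and along the interface, in terms of horizon data. Such formulas were known only in linear response or for homogeneous branes. We prove that the required steady states exist for weak profiles at any field, and compute their conductivities. Finally we address the question, raised by Ikeda, Lucas and Nakai, whether the bound $\sigma\geq1$ for massless probe branes survives beyond linear response. It does for currents across arbitrary stripes. It fails for currents along them: we give a counterexample at every temperature and every nonzero field.}

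\begin{document}
\maketitle

\section{Introduction}

Gauge/gravity duality is one of the few methods that describe transport at strong coupling without translation invariance. Much of its power comes from the membrane paradigm \cite{IL}, which reduces linear DC transport to a problem on the black hole horizon, also for inhomogeneous states \cite{DG}. Probe branes offer a further possibility. Their charge carriers lose energy to a large neutral bath, so they reach steady states in a finite electric field \cite{KO}.

Interfaces are a natural place to combine these features. A probe brane whose mass changes sign describes the edge of a topological insulator \cite{HJK,KMT,Rozali}. Ara\'ujo, Are\'an, Erdmenger and Lizana \cite{AAEL} constructed such a D3/D5 interface at finite temperature and density. Building on \cite{RTU}, they expressed the linear DC conductivity across the interface through horizon data, and they found numerically that the conductivity along it is several times larger. Linear response was later extended to disordered branes \cite{Noisy}, to arbitrary inhomogeneous gauge fields \cite{ILN}, and to the averaged conductivity along stripes \cite{JJL}.

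The nonlinear conductivity is known for homogeneous branes. It follows from the reality of the action at a singular shell \cite{KO,OB,ANO}, which is a horizon of the open string metric \cite{KST,KP,SG}; see \cite{INT,HL} for recent developments. Inhomogeneous driven branes have been studied as linear perturbations of these states \cite{IKM}. At finite inhomogeneity the horizon is in general no longer a Killing horizon, and we know of no formula for the current. In particular, Ikeda, Lucas and Nakai \cite{ILN} proved the bound $\sigma\geq1$ of \cite{GLSS} for massless probe D5-branes in linear response. They noted that it also holds nonlinearly in the clean system, and left open its nonlinear extension to inhomogeneous ones.

In this paper we treat a finite electric field and finite inhomogeneity together. Our main results are the following.

\begin{itemize}
\item On the horizon of the open string metric, the current of any regular steady state obeys the local Ohm's law \eqref{ohm}. This involves no expansion in the field, the density or the gradients.

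\item The nonlinear conductivities across and along an interface are given by the horizon integrals \eqref{sigmas}. At zero field the first reduces to the formula of \cite{AAEL}. The integrals satisfy an inequality which in linear response implies that $\sigma_y\geq\sigma_x$ for every profile.

\item Regular steady states exist at any field when the mass and chemical potential profiles are small. We obtain their conductivities to second order in the profiles.

\item For massless branes with an arbitrary striped chemical potential, the conductivity across the stripes satisfies $\sigma_x\geq1$ at every field.

\item The bound is false along the stripes. For every $T\geq0$ and $E_y>0$ there is a smooth periodic chemical potential with $\sigma_y<1$.
\end{itemize}

The paper is organized as follows. Section \ref{sec:setup} introduces the model and its steady states. Section \ref{sec:cond} derives Ohm's law, applies it to the interface, and studies the bound. We conclude in section \ref{sec:concl}. Appendix \ref{app:exist} contains the existence proof, and appendix \ref{app:asym} evaluates an integral needed for the counterexample.

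\section{Driven brane intersections}
\label{sec:setup}

\subsection{Black D3-branes}

We set the AdS radius and $2\pi\alpha'$ to one, and use the Schwarzschild form of the metric,
\be
ds^2=\frac1{z^2}\Big(-f\,dt^2+\frac{dz^2}{f}+d\vec x^{\,2}\Big)+d\theta^2+\sin^2\theta\,d\Omega_2^2+\cos^2\theta\,d\tilde\Omega_2^2\,,\qquad f=1-\frac{z^4}{z_h^4}\,,
\ee
with $z_h=1/(\pi T)$. In terms of the ingoing time $v=t-\int_0^z dz/f$, the $(t,z)$ part of the bracket is $-f\,dv^2-2\,dv\,dz$.

\subsection{Probe D5-brane}

As in \cite{AAEL}, the D5-brane extends along $(t,x,y,z)$, wraps $\Omega_2$, and sits at a fixed point of $\tilde\Omega_2$ and of the third spatial direction. The Wess--Zumino term does not contribute. Normalizing the conductivity of the clean, neutral, massless brane to one, the action is
\be
S=-\int d^4\xi\;W\sqrt{-\det\gamma}\,,\qquad \gamma_{ab}=g_{ab}+F_{ab}\,,\qquad W=\sin^2\theta\,,
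\label{action}
\ee
where the induced metric $g$ includes $d\theta^2$. We write $\gamma^{ab}$ for the inverse matrix of $\gamma_{ab}$. Its symmetric part $s^{ab}=\gamma^{(ab)}$ is the inverse open string metric. The gauge field equation is
\be
\p_a{\cal J}^{ab}=0\,,\qquad {\cal J}^{ab}=W\sqrt{-\det\gamma}\;\gamma^{[ab]}\,,
\ee
and the boundary current is ${\cal J}^{bz}$ at $z=0$. There we impose
\be
\cos\theta=m\,z+\dots\,,\qquad F_{it}=E_i+\p_i\mu\,,\qquad F_{xy}=0\,,
\ee
with constant $E_i$ and spatially periodic $m$ and $\mu$. An interface is modelled by a profile $m(x)$ with one kink and one antikink in each period $L$. We denote spatial averages by $\av{\cdot}$ and the average boundary current by $J_i$. By conductivity we mean the ratio of current to field.

A \emph{regular steady state} is a time-independent periodic solution with $\det\gamma<0$ and a $C^2$ open string metric, which extends from the boundary across the future event horizon $\cal H$ of that metric. We take $\cal H$ to have a compact cross-section. This is the nonlinear form of the infalling condition, analogous to the one used for stationary black holes with non-Killing horizons \cite{FW}.

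We use two standard facts. First, the light cones of $s$ lie inside those of $g$ \cite{GH}, so $\cal H$ lies in $z\leq z_h$. Second, an event horizon is a Lipschitz hypersurface generated by null geodesics \cite{HE}, so it has a null tangent plane almost everywhere. We do not assume that $\cal H$ is smooth.

\subsection{Weakly inhomogeneous steady states}
\label{ssec:weak}

Suppose that nothing depends on $y$. The gauge field then splits into the scalar $X^1=A_y$ and a three-dimensional vector, which we dualize as for the D2-brane \cite{Townsend}. The dual scalar is defined by
\be
{\cal J}^{vz}=\p_xX^2\,,\qquad {\cal J}^{xz}=-\p_vX^2\,,\qquad {\cal J}^{xv}=\p_zX^2\,.
\ee
With $\vartheta=\pi/2-\theta$, the Lagrangian becomes $-{\cal E}$, where
\be
\begin{split}
{\cal E}&=z^{-4}\,W\sqrt D\,,\qquad D=-\det{\cal G}\,,\\
{\cal G}&=-f\,dv^2-2\,dv\,dz+dx^2+z^2d\vartheta^2+z^4(dX^1)^2+\frac{z^4}{W^2}(dX^2)^2\,.
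\end{split}
\label{dual}
\ee
For a steady state we write
\be
\vartheta=z\,w(z,x)\,,\qquad X^1=-E_y\,v+a(z,x)\,,\qquad X^2=-J_x\,v+b(z,x)\,,
\ee
where $w$, $a$ and $b-\rho_0x$ are periodic, and $\rho_0$ is the mean charge density. At the boundary $F_{xv}=J_x+b_z$, where coordinate subscripts on scalar fields denote derivatives. The conditions at $z=0$ are therefore
\be
w=m\,,\qquad a=0\,,\qquad b_z-\av{b_z}=\mu'\,,\qquad \av{b-\rho_0x}=0\,.
\label{bc}
\ee
The last one fixes an additive constant. The two remaining transport quantities are radially conserved fluxes,
\be
J_y=\av{\p{\cal E}/\p a_z}\,,\qquad E_x=\av{\p{\cal E}/\p b_z}\,.
\label{flux}
\ee

Whenever we use these variables we choose units in which
\be
(\pi T)^4+E_y^2+J_x^2=1\,,\qquad \hat f\equiv1-z^4\,.
\label{units}
\ee
Expanding the determinant along its $v$ row gives
\be
\begin{split}
D&=\Big[\hat f-z^4J_x^2\,(W^{-2}-1)\Big]\sum_{e<e'}(e\wedge e')^2+\sum_e(\omega\wedge e)^2\,,\\
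\omega&=dz+z^4\big(E_y\,da+J_x\,db/W^2\big)\,.
\end{split}
\label{D}
\ee
Here $e$ and $e'$ run over the four one-forms $dx$, $z\,d\vartheta$, $z^2da$ and $z^2db/W$, and a wedge product stands for its coefficient of $dz\wedge dx$.

The configuration $U\equiv(w,a,b)=0$ is the homogeneous state of \cite{KO}. Its open string metric is $z^{-2}(-\hat f\,dv^2-2\,dv\,dz+dx^2+dy^2)$, with a horizon at $z=1$ \cite{SG}. The linearized equations are ${\cal L}U=0$, with
\be
{\cal L}=\p_z\hat f\p_z+\p_x^2-V\,,\qquad V=2z^2\ \text{ for } w\,,\qquad V=0\ \text{ for } a,b\,.
\label{lin}
\ee

In appendix \ref{app:exist} we prove the following. Fix $L$, $T$, $E_y$ and $J_x$, and let
\be
\delta=\|m\|_{H^6}+\|\mu'\|_{H^6}+|\rho_0|\,.
\ee
\emph{For small enough $\delta$ there is a regular steady state satisfying \eqref{bc}, unique among small solutions. Its horizon is a graph $z=1+O(\delta)$, and}
\be
U=U_1+U_2+O(\delta^3)\quad\text{in } C^1\,,
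\label{expansion}
\ee
\emph{where $U_1$ and $U_2$ are the first two orders of perturbation theory. The error is uniform over all profiles.}

\section{Conductivities}
\label{sec:cond}

We now return to general steady states. Sections \ref{ssec:ohm}, \ref{ssec:dc} and \ref{ssec:across} make no smallness assumption.

\subsection{Ohm's law on the horizon}
\label{ssec:ohm}

Take a point where $\cal H$ is differentiable. Choose coordinates $(r,\xi^\alpha)$ such that $r$ is time independent, increases inwards, and has a level set tangent to $\cal H$. Let $\bar\gamma_{\alpha\beta}$ be the restriction of $\gamma$ to the tangent plane. The block inversion formula gives the identities
\be
\det\bar\gamma=\gamma^{rr}\det\gamma\,,\qquad
({\rm adj}\,\bar\gamma)^{\alpha\beta}=\det\gamma\,\big(\gamma^{rr}\gamma^{\alpha\beta}-\gamma^{\alpha r}\gamma^{r\beta}\big)\,.
\label{jacobi}
\ee
The plane is null, so $\gamma^{rr}=s^{rr}=0$. The horizon is thus a surface on which the pulled-back DBI determinant vanishes. Define
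\be
p^\alpha=\sqrt{-\det\gamma}\;\gamma^{\alpha r}\,,\qquad q^\alpha=\sqrt{-\det\gamma}\;\gamma^{r\alpha}\,.
\ee
From $\gamma_{\alpha b}\gamma^{br}=\gamma^{rb}\gamma_{b\alpha}=0$ and \eqref{jacobi} we obtain
\be
\bar\gamma_{\alpha\beta}\,p^\beta=0\,,\qquad q^\alpha\bar\gamma_{\alpha\beta}=0\,,\qquad ({\rm adj}\,\bar\gamma)^{\alpha\beta}=p^\alpha q^\beta\,.
\label{pq}
\ee
The horizon current $j^\alpha={\cal J}^{\alpha r}$ and the future-directed generator $k^\alpha$ of $\cal H$ are
\be
j^\alpha=\tfrac12W\,(p^\alpha-q^\alpha)\,,\qquad k^\alpha=-\tfrac12\,(p^\alpha+q^\alpha)\,.
\ee
Although $p$ and $q$ involve the fields normal to the horizon, \eqref{pq} fixes them in terms of the tangential fields up to $p\to\lambda p$, $q\to q/\lambda$. This one free parameter is the horizon charge density.

To make this explicit, suppose first that $z<z_h$ at our point. The metric induced by $g$ on $\cal H$ is $-N^2dt^2+h_{ij}d\xi^id\xi^j$, with $N=\sqrt f/z$. Let $e_i=F_{it}$ and $B_{ij}=F_{ij}$ be the pulled-back fields. Then
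\be
\bar\gamma=\begin{pmatrix}-N^2&-e^T\\ e&h+B\end{pmatrix},
\ee
and \eqref{pq} gives, for the spatial parts of $p$ and $q$,
\be
\vec p=-p^t\,(h+B)^{-1}e\,,\qquad \vec q=q^t\,(h-B)^{-1}e\,,\qquad p^tq^t=\det(h+B)>0\,,
\ee
together with
\be
N^2=e^T(h+B)^{-1}e\,.
\label{lapse}
\ee
The generator is future-directed and causal for $g$, so $k^t>0$. Hence $p^t$ and $q^t$ are both negative. In terms of the charge density $\varrho=j^t$ they are
\be
-Wp^t=\Sigma-\varrho\,,\qquad -Wq^t=\Sigma+\varrho\,,\qquad \Sigma=\sqrt{\varrho^2+W^2\det(h+B)}\,.
\ee
Substituting in the current we arrive at
\be
\boxed{\;j^i=\sigma_{\cal H}^{ij}\,e_j\,,\qquad
\sigma_{\cal H}=\tfrac12(\Sigma-\varrho)\,(h+B)^{-1}+\tfrac12(\Sigma+\varrho)\,(h-B)^{-1}\,.\;}
\label{ohm}
\ee
If instead $z=z_h$, then $\cal H$ is tangent to the black hole horizon, because it cannot cross it. The same computation applies with $v$ in place of $t$ and $N=0$. So \eqref{lapse} and \eqref{ohm} hold almost everywhere on $\cal H$.

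The derivation holds for a DBI action in any dimension. For the D5-brane set $n=\varrho/\sqrt h$ and ${\cal B}=B_{12}/\sqrt h$. In an orthonormal frame, and per unit proper length, \eqref{ohm} reads
\be
\hat\jmath_i=\frac{{\cal S}\,\hat e_i+n{\cal B}\,\epsilon_{ij}\hat e_j}{1+{\cal B}^2}\,,\qquad
N^2=\frac{|\hat e|^2}{1+{\cal B}^2}\,,\qquad
{\cal S}=\sqrt{n^2+W^2(1+{\cal B}^2)}\,.
\label{ohm2}
\ee
This has the form of the homogeneous conductivity of \cite{KO,OB}. The new point is that it holds locally, with no gradient corrections.

It remains to connect the horizon with the boundary. In a steady state the Bianchi identity makes the one-form $F_{at}\,d\xi^a$ closed. The equation of motion does the same for the form dual to the spatial components of ${\cal J}^{ab}$. By Stokes' theorem, which holds for Lipschitz surfaces, voltages and currents through cycles of the horizon equal those through the homologous cycles of the boundary. When $\cal H$ is a graph over the boundary this gives, for a periodic potential $\Phi$,
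\be
\p_i\Big[\sigma_{\cal H}^{ij}\,(E_j-\p_j\Phi)\Big]=0\,,\qquad J^i=\av{\sigma_{\cal H}^{ij}\,(E_j-\p_j\Phi)}\,.
\label{diff}
\ee
The nonlinear current therefore follows from a linear diffusion problem, whose coefficients are the horizon data of the driven solution. As $E_i\to0$ this becomes the horizon equation of \cite{ILN}.

\subsection{DC conductivity of the interface}
\label{ssec:dc}

When nothing depends on $y$, the horizon problem can be solved by quadrature. We take the cross-section of $\cal H$ in the $(z,x)$ plane to be a single curve winding once around the period. Its proper length element is $d\ell$, and we define
\be
\av{\,\cdot\,}_{\cal H}=\frac1L\oint z\,d\ell\;(\,\cdot\,)\,,\qquad z^2d\ell^2=dx^2+\frac{dz^2}{f}+z^2d\theta^2\,.
\ee
Since $E_y$ and ${\cal J}^{xz}=J_x$ are constant throughout the bulk, we have $\hat e_y=zE_y$ and $\hat\jmath_\ell=zJ_x$. We solve \eqref{ohm2} for the other two components, using ${\cal S}^2+n^2{\cal B}^2=(W^2+n^2)(1+{\cal B}^2)$:
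\be
\hat e_\ell=\frac z{\cal S}\Big[(1+{\cal B}^2)J_x-n{\cal B}E_y\Big]\,,\qquad
\hat\jmath_y=\frac z{\cal S}\Big[(W^2+n^2)E_y-n{\cal B}J_x\Big]\,.
\label{local}
\ee
Their integrals along the curve are $LE_x$ and $LJ_y$. Hence
\be
E_x={\sf R}\,J_x-{\sf C}\,E_y\,,\qquad J_y={\sf G}\,E_y-{\sf C}\,J_x\,,
\label{IV}
\ee
with
\be
{\sf R}=\av{\frac{1+{\cal B}^2}{\cal S}}_{\cal H}\,,\qquad
{\sf C}=\av{\frac{n{\cal B}}{\cal S}}_{\cal H}\,,\qquad
{\sf G}=\av{\frac{W^2+n^2}{\cal S}}_{\cal H}\,.
\ee

For a field across the interface we consider states symmetric under $y\to-y$, so that $E_y={\cal B}=0$. For a current along it we set $J_x=0$. The two nonlinear conductivities are then
\be
\boxed{\;\sigma_x=\av{\frac1{\sqrt{W^2+n^2}}}_{\cal H}^{-1}\,,\qquad
\sigma_y=\av{\frac{W^2+n^2}{\sqrt{n^2+W^2(1+{\cal B}^2)}}}_{\cal H}\,.\;}
\label{sigmas}
\ee
The magnetic field $\cal B$ is induced by the current itself, and is present even though $F_{xy}$ vanishes on the boundary.

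The local matrix whose average has entries $\sf R$, $\sf C$ and $\sf G$ is positive and has unit determinant. Minkowski's determinant inequality therefore gives, in any steady state,
\be
{\sf R}\,{\sf G}-{\sf C}^2\;\geq\;\av1_{\cal H}^2\;\geq\;1+\Big(\frac1L\oint z\,|d\theta|\Big)^2\,.
\label{aniso}
\ee

\subsubsection*{Linear response}

At zero field the horizon is at $z=z_h$ and ${\cal B}=0$. The first formula in \eqref{sigmas} becomes
\be
\sigma_x=\av{1/{\cal F}}^{-1}\,,\qquad {\cal F}=\frac{\sqrt{W^2+n^2}}{\sqrt{1+z_h^2\theta_x^2}}\,.
\ee
In the notation of \cite{AAEL} one has $z_h^2=1/2$, $\cos\theta=C^{(0)}$ and $W^2+n^2=2W^2/(2-(a^{(2)})^2)$. Then $\cal F$ is exactly the horizon function found there. Moreover \eqref{aniso} becomes
\be
\frac{\sigma_y}{\sigma_x}\geq1+\Big(\frac{\Theta}{\pi TL}\Big)^2\,,
\ee
where $\Theta$ is the total variation of $\theta$ along the horizon. The averaged conductivity is thus always larger along the interface than across it.

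The local relations \eqref{local} also cover the ideal interface sought in \cite{AAEL}, whose two sides are Minkowski embeddings. We do not construct it here, but any such solution has $J_x=0$, and its horizon must join $\theta=0$ to $\theta=\pi$. Let $Q=z_h^{-1}\int n\,d\ell$ be its charge per unit length. Since $\int W\,d\ell\geq\int_0^\pi\sin^2\theta\,d\theta=\pi/2$, its linear conductance obeys
\be
z_h\int\sqrt{W^2+n^2}\;d\ell\;\geq\;\sqrt{\frac1{4T^2}+\frac{Q^2}{(\pi T)^4}}\,,
\ee
whatever the mass profile.

\subsection{Weak interfaces}

For the states of section \ref{ssec:weak} we can also evaluate the fluxes \eqref{flux} on the flat slice $z=1$. This gives explicit results, and a check of \eqref{sigmas} that does not use Ohm's law. On this slice the first term of \eqref{D} is quartic in $U$, so
\be
{\cal E}=W\omega_z+\tfrac12\,\omega_z\big(\vartheta_x^2+a_x^2+b_x^2\big)-\omega_x\big(\vartheta_x\vartheta_z+a_xa_z+b_xb_z\big)+O(U^4)\,,
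\ee
where $\omega_z$ and $\omega_x$ are the components of $\omega$. The boundary conditions imply $a=O(\delta^2)$. Up to $O(\delta^3)$ we then find
\be
J_y=E_y\av{1-\vartheta^2+\tfrac12\vartheta_x^2+\tfrac12b_x^2}\,,\qquad
E_x=J_x\av{1+\vartheta^2+\tfrac12\vartheta_x^2-\tfrac12b_x^2}\,.
\ee
This agrees with the expansion of \eqref{sigmas}, in which $W\simeq1-\vartheta^2$, $n\simeq b_x$ and $z\,d\ell\simeq(1+\vartheta_x^2/2)\,dx$.

Now take $\mu$ constant and $m=\sum_km_ke^{ikx}$. Let $\tau_k=w(1)/w(0)$ for the solution of $(\hat fw')'=(k^2+2z^2)w$ that is regular at $z=1$. Then
\be
\sigma_{y,x}=1+\frac{\rho_0^2}2-\sum_k\Big(1\mp\frac{k^2}2\Big)\tau_k^2\,|m_k|^2+O(\delta^3)\,,
\ee
with the upper sign for $\sigma_y$. The field enters only through the units \eqref{units}. At this order the nonlinear conductivities of the interface are the linear ones at the temperature $T_*$ of the homogeneous driven brane \cite{SG}, where $(\pi T_*)^4=(\pi T)^4+E^2$.

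\subsection{The conductivity bound}

We now take a massless embedding, $\theta=\pi/2$, with a striped chemical potential $\mu(x)$. In linear response $z\,d\ell=dx$, and \eqref{sigmas} gives $\sigma_x\geq1$ and $\sigma_y\geq1$, in agreement with \cite{ILN}. At finite field there are two new effects, and both lower the conductivity. The horizon is corrugated, which lengthens the path across the stripes. It also acquires a magnetic field, which impedes the current along them.

\subsubsection{Across the stripes}
\label{ssec:across}

Consider a state symmetric under $y\to-y$, with $J_x\neq0$. By \eqref{ohm2} and \eqref{local}, on the horizon
\be
\frac f{z^4}=\frac{J_x^2}{1+n^2}\leq J_x^2\,.
\ee
The function $f/z^4$ is decreasing. The flat slice $z=z_J$ on which $f=z^4J_x^2$ therefore lies outside or on $\cal H$, where the solution is regular.

In static coordinates we have
\be
J_x=\frac{fF_{zx}}{\sqrt\Delta}\,,\qquad
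\Delta\equiv-z^8\det\gamma=1-\frac{z^4}fF_{xt}^2-z^4F_{zt}^2+z^4fF_{zx}^2\,.
\ee
Eliminating $F_{zx}$ yields the identity
\be
(f-z^4J_x^2)\,\Delta=f-z^4F_{xt}^2-z^4fF_{zt}^2\,.
\label{ident}
\ee
At $z=z_J$ the left side vanishes, so $F_{xt}^2+fF_{zt}^2=J_x^2$ at every $x$. The Bianchi identity gives $\av{F_{xt}}=E_x$ on every slice, hence $|E_x|\leq|J_x|$. By \eqref{IV}, $E_x$ and $J_x$ have the same sign and vanish together. We conclude that
\be
\boxed{\;\sigma_x\geq1\;}
\ee
\emph{for any stripe profile, density, temperature and field.} Equality requires the radial electric field to vanish on the whole slice.

The argument extends to the D7-brane, with three spatial dimensions. There $z^4J_x^2$ is replaced by $z^6J_x^2$, both in the definition of $z_J$ and in \eqref{ident}. We get $E_x^2\leq z_J^{-4}-z_h^{-4}=z_J^2J_x^2$, and so
\be
\sigma_x\geq z_J^{-1}\geq\big[(\pi T)^4+E_x^2\big]^{1/4}\,.
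\ee
The right side is again the nonlinear conductivity of the clean neutral brane \cite{KO}.

\subsubsection{Along the stripes}

Equation \eqref{sigmas} suggests how to violate the bound: the horizon should carry a magnetic field but almost no charge. A rapidly oscillating chemical potential induces charge only near the boundary. If its amplitude is slowly modulated, the nonlinear interaction with the current generates a magnetic field of long wavelength, which does reach the horizon. We now prove that this happens.

Fix $T\geq0$ and $E\equiv E_y>0$, and set $m=J_x=\rho_0=0$. In the units \eqref{units} take $L=2\pi$ and
\be
\mu(x)=\varepsilon\left[\frac{\cos kx}k+\frac{\cos(k+1)x}{k+1}\right]\,,\qquad \varepsilon=k^{-30}\,,
\label{mu}
\ee
with $k$ a large integer. Then $\delta=O(k^{-24})$, and the steady state of section \ref{ssec:weak} exists. By uniqueness $w=0$, $a$ is even in $x$ and $b$ is odd. In particular $E_x=0$.

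On the slice $z=1$, equations \eqref{flux} and \eqref{D} give exactly
\be
\sigma_y=\av{\frac{\omega_z+b_xR}{\sqrt{\omega_z^2+a_x^2+R^2}}}\,,\qquad \omega_z=1+Ea_z\,,\qquad R=\omega_zb_x-Ea_xb_z\,.
\ee
Dividing numerator and denominator by $\omega_z$ and expanding, we obtain
\be
\sigma_y-1=\tfrac12\av{b_x^2-a_x^2}+O(\delta)\av{a_x^2+b_x^2}\qquad(z=1)\,.
\label{sy}
\ee
It is enough to show that $a_x$ dominates $b_x$ on this slice.

Let $u_k(z)$ be the solution of $(\hat fu_k')'=k^2u_k$ that is regular at $z=1$ and has $u_k'(0)=-1$. Abbreviate $u=u_k$ and $\tilde u=u_{k+1}$. At first order
\be
a_1=0\,,\qquad b_1=\varepsilon\big[u\sin kx+\tilde u\sin(k+1)x\big]\,.
\ee
The cubic part of $\cal E$ is
\be
Ez^4\Big[\tfrac12a_z\big(b_x^2-\hat fb_z^2-a_x^2-\hat fa_z^2\big)-a_xb_xb_z\Big]\,.
\ee
At second order we therefore have $b_2=0$ and
\be
{\cal L}a_2=-E\,\p_z\Big[\tfrac12z^4\big(b_{1,x}^2-\hat fb_{1,z}^2\big)\Big]+E\,\p_x\big[z^4b_{1,x}b_{1,z}\big]\,.
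\label{a2}
\ee
The source contains the beat mode $\cos x$. Write the corresponding part of $a_2$ as $\varepsilon^2E\,\alpha(z)\cos x$. In appendix \ref{app:asym} we show that, as $k\to\infty$,
\be
u_k(1)=O(e^{-k/2})\,,\qquad \alpha(1)=-\frac{63}{2c\,k^9}\,\big(1+o(1)\big)\,,
\label{alpha}
\ee
where $c>0$ does not depend on $k$.

The remainder in \eqref{expansion} is $O(k^{-72})$. At $z=1$ we thus have $\av{b_x^2}=O(k^{-144})$. The $\cos x$ mode of $a$ is of order $\varepsilon^2k^{-9}=k^{-69}$, which dominates the remainder. The other Fourier modes can only increase $\av{a_x^2}$. Inserting this in \eqref{sy} gives
\be
\boxed{\;\sigma_y\leq1-\big(1+o(1)\big)\left(\frac{63\,E\,\varepsilon^2}{4c\,k^9}\right)^2<1\;}
\ee
for all sufficiently large $k$. \emph{The bound $\sigma\geq1$ therefore fails at every temperature and every nonzero field.}

The amplitude in \eqref{mu} was chosen to make the error estimate immediate, and the violation we establish is correspondingly tiny. We have not determined how large it can become.

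\section{Conclusions}
\label{sec:concl}

We have extended the horizon formula for the conductivity of a holographic interface to electric fields of any strength, in both directions. The key observation is that the pulled-back DBI matrix degenerates on the horizon of the open string metric. Its left and right null vectors then determine the current. As in \cite{AAEL}, the formulas need the horizon data of the solution as input, and at finite field these are the data of the driven solution.

We have also shown that the conductivity bound of \cite{ILN} does not extend to arbitrary inhomogeneity at finite field. It survives across stripes, where it is a consequence of regularity alone. Along stripes the current induces a magnetic field on the horizon, and this can lower the conductivity below its clean value.

Several questions remain. Our existence proof covers small profiles, whereas the horizon formulas and the bound across stripes apply to any regular steady state. We have not studied dynamical stability. Our counterexample is anisotropic, so it does not exclude a nonlinear bound for statistically isotropic disorder. Equation \eqref{diff} is a natural starting point for that problem, and for the current filaments anticipated in \cite{IKM}.

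\appendix

\section{Existence of steady states}
\label{app:exist}

We work on $0\leq z\leq2$ with $x$ periodic, and write $\|\cdot\|_s$ for the $H^s$ norm. For $b$ this means the norm of its periodic part plus $|\rho_0|$. Indices $i,j$ run over $z,x$. The horizon is handled by a redshift estimate, an idea from the analysis of waves on black holes \cite{DR,Vasy,Warnick}.

\subsection*{Form of the equations}

From \eqref{D} we find $W\sqrt D=1-\frac12z^2w^2+z^3ww_z+O(z^4)$. Hence ${\cal E}-z^{-4}-\p_z(w^2/2z)$ is a smooth function of $(z,w,\p U)$ for small $U$, including at $z=0$. The subtracted terms do not affect the equations of motion.

Furthermore, \eqref{dual} is the volume functional of a graph in a six-dimensional Lorentzian space. The principal part of its equations is therefore ${\cal G}^{ij}\p_i\p_j$ times a $3\times3$ matrix, which is proportional to the metric on the normal bundle. This matrix is smooth up to $z=0$. At $U=0$ it is the identity, because ${\cal G}^{vv}=0$ there. Multiplying by its inverse, the equations become
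\be
{\cal L}U+\kappa^{ij}(z,U,\p U)\,\p_i\p_jU=Q(z,U,\p U)\,.
\label{quasi}
\ee
Here $\kappa$ and $Q$ are smooth, and vanish to first and second order respectively at $U=0$. The coefficient $\kappa^{ij}$ is the same for all three fields. We multiply $\kappa$ and $Q$ by a cutoff equal to one for $z\leq5/4$ and to zero for $z\geq3/2$. No condition is imposed at $z=2$.

\subsection*{The linear problem}

Let $P={\cal L}+\kappa^{ij}\p_i\p_j$, where $\kappa$ is now a given function supported in $z\leq3/2$ with $\|\kappa\|_4$ small. Let $u\in H^{s+2}$ obey the homogeneous version of \eqref{bc}. We claim that
\be
\|u\|_{s+1}\leq C\|Pu\|_s
\label{est}
\ee
for $s=3,4$, and for all $s\geq2$ if $\kappa=0$.

For $y$ supported in $z>1/2$ and an integer $\nu\geq0$, integration by parts gives
\be
\begin{split}
-\int e^{-z/4}\,y_z\big[\hat fy_{zz}+(\nu+1)\hat f'y_z+y_{xx}\big]
&=\int e^{-z/4}\Big\{\Big[(4\nu+2)z^3-\tfrac18\hat f\Big]y_z^2+\tfrac18y_x^2\Big\}\\
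&\quad+\tfrac12e^{-1/2}\int_{z=2}\big(y_x^2-\hat fy_z^2\big)\,.
\end{split}
\label{red}
\ee
The coefficient of $y_z^2$ in the bulk term is at least $1/8$, and the boundary term is nonnegative. Since $\kappa^{ij}$ is symmetric, another integration by parts shows that
\be
\Big|\int e^{-z/4}\,y_z\,\kappa^{ij}\p_i\p_jy\Big|\leq C\|\kappa\|_{C^1}\|y\|_1^2\,.
\label{kap}
\ee

Apply these to $y=\p_z^\nu\p_x^{s-\nu}(\psi u)$, where the cutoff $\psi$ is supported in $z>1/2$ and equals one for $z\geq5/8$. Commuting the derivatives through $\cal L$ produces the operator in \eqref{red}, plus terms of order at most $s$. Commuting them through $\kappa$ costs $C\|\kappa\|_4\|u\|_{s+1}$, by the Sobolev inequalities.

In $z\leq3/4$ the operator $\cal L$ is uniformly elliptic. Each Fourier mode has a Dirichlet or a Neumann condition at $z=0$. The usual elliptic estimate then controls $u$ in $H^{s+1}$ on $z\leq5/8$, and with it the terms containing derivatives of $\psi$. Altogether
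\be
\|u\|_{s+1}^2\leq C\big(\|Pu\|_s^2+\|u\|_s^2+\|\kappa\|_4\|u\|_{s+1}^2\big)\,.
\label{est0}
\ee

The operator $\cal L$ has no kernel in $H^2$. Indeed, each Fourier mode of a kernel element is a multiple of the regular Frobenius solution at $z=1$, since the other solution is logarithmic. Multiplying its equation by $\bar u$ gives $\int_0^1\big(\hat f|u'|^2+(k^2+V)|u|^2\big)dz=0$, and the boundary conditions then force $u=0$.

By compactness of $H^{s+1}\subset H^s$, the term $\|u\|_s$ can therefore be dropped from \eqref{est0} when $\kappa=0$. For small $\kappa$ we use this result one level down,
\be
\|u\|_s\leq C\|{\cal L}u\|_{s-1}\leq C\|Pu\|_{s-1}+C\|\kappa\|_4\|u\|_{s+1}\,,
\ee
and \eqref{est} follows.

Next we solve $Pu=G$. For $\kappa=0$ and $G$ a polynomial in $z$ times a Fourier mode, the Frobenius method gives a smooth solution. The boundary condition can be met because the kernel is trivial. By density and \eqref{est}, ${\cal L}^{-1}$ extends to a bounded map $H^s\to H^{s+1}$. Let $X={\cal L}^{-1}H^4$, with norm $\|{\cal L}u\|_4$. Smooth functions are dense in $X$.

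Split $\kappa=\kappa_1+\kappa_2$, with supports in $z\leq7/8$ and in $3/4\leq z\leq3/2$. Let $\cal M$ be convolution with a mollifier of small radius. Its adjoint ${\cal M}^\dagger$ for the weight $e^{-z/4}$ is also a convolution. Consider
\be
P_{\cal M}={\cal L}+\kappa_1^{ij}\p_i\p_j+{\cal M}^\dagger\kappa_2^{ij}\p_i\p_j{\cal M}\,.
\ee
As maps $X\to H^4$, the second term is small by elliptic regularity and the third is compact. So $P_{\cal M}$ is Fredholm of index zero.

The estimate \eqref{est} holds for $P_{\cal M}$, uniformly in the radius. This is because convolutions commute with derivatives, and in \eqref{kap} they merely replace $y$ by ${\cal M}y$. Hence $P_{\cal M}$ is invertible. Sending the radius to zero and taking a weak limit, we obtain for each $G\in H^4$ a solution of $Pu=G$ with $\|u\|_5\leq C\|G\|_4$.

\subsection*{The nonlinear problem}

We reduce to homogeneous boundary conditions by subtracting $(m,\,0,\,\rho_0x+z\mu')$, whose $H^6$ norm is $O(\delta)$. Define a sequence by
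\be
\big[{\cal L}+\kappa^{ij}(U^{(N)})\,\p_i\p_j\big]U^{(N+1)}=Q(U^{(N)})\,.
\ee
The linear theory gives $\|U^{(N+1)}\|_5\leq C\big(\delta+\|U^{(N)}\|_5^2\big)$, so a ball of radius $O(\delta)$ in $H^5$ is preserved. Subtracting consecutive equations and using \eqref{est} with $s=3$ gives
\be
\|U^{(N+1)}-U^{(N)}\|_4\leq C\delta\,\|U^{(N)}-U^{(N-1)}\|_4\,.
\ee
The sequence therefore converges to a solution $U\in H^5\subset C^3$ with $\|U\|_5\leq C\delta$. The same inequality shows that it is the only small solution.

Write \eqref{quasi} as ${\cal L}U={\cal N}(U)$, and let ${\cal N}_2$ be the quadratic part of $\cal N$. Then ${\cal L}U_1=0$ and ${\cal L}U_2={\cal N}_2(U_1)$. Since $\|{\cal N}(U)\|_3\leq C\delta^2$, equation \eqref{est} gives $\|U-U_1\|_4\leq C\delta^2$. This implies $\|{\cal N}(U)-{\cal N}_2(U_1)\|_2\leq C\delta^3$, and hence $\|U-U_1-U_2\|_3\leq C\delta^3$. As $H^3\subset C^1$, this proves \eqref{expansion}.

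Finally, the open string metric is within $O(\delta)$ of the homogeneous one, after removing the factor $z^{-2}$. Signals can reach the boundary from $z<1-C\delta$, while the slices with $1+C\delta<z\leq5/4$ are spacelike. The horizon lies between these regions, where the cutoff has no effect. The vector $\p_v+\p_z$ is timelike there, so the horizon is a Lipschitz graph.

\section{The beat mode}
\label{app:asym}

In this appendix we derive \eqref{alpha}. The function $u_k$ is positive and decreasing on $[0,1]$, because $\hat fu_k'=-k^2\int_z^1u_k$. This excludes the growing solution in the Liouville--Green approximation \cite{Olver}, up to exponentially small terms. Uniformly on $[0,1/2]$ we therefore have
\be
u_k'=-\big(1+o(1)\big)\,\hat f^{-3/4}\exp\Big(-k\int_0^z\hat f^{-1/2}\Big)\,,\qquad u_k=O(|u_k'|/k)\,.
\label{wkb}
\ee
On $[1/2,1]$ we have $u_k\leq u_k(1/2)=O(e^{-k/2})$ and $|u_k'|\leq k^2u_k(1/2)$. This proves the first part of \eqref{alpha}.

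The beat modes of $\frac12(b_{1,x}^2-\hat fb_{1,z}^2)$ and $b_{1,x}b_{1,z}$ are $\varepsilon^2\,Y\cos x$ and $\varepsilon^2\,Z\sin x$, where
\be
Y=\tfrac12\big[k(k+1)\,u\tilde u-\hat f\,u'\tilde u'\big]\,,\qquad Z=\tfrac12\big[k\,u\tilde u'-(k+1)\,\tilde uu'\big]\,.
\ee
The equations for $u$ and $\tilde u$ imply
\be
Y'=Z-2z^3u'\tilde u'\,,\qquad (\hat fZ)'=Y\,.
\label{YZ}
\ee
The $\cos x$ component of \eqref{a2} is then
\be
(\hat f\alpha')'-\alpha=-(z^4Y)'+z^4Z=-4z^3Y+2z^7u'\tilde u'\,,\qquad \alpha(0)=0\,.
\ee
Let $\Gamma$ solve $(\hat f\Gamma')'=\Gamma$ with $\Gamma(0)=0$ and $\Gamma'(0)=1$. It is positive and diverges logarithmically at $z=1$, where $\hat f\Gamma'$ tends to $c=1+\int_0^1\Gamma>0$. Green's identity gives
\be
c\,\alpha(1)=\int_0^1\Gamma\,\big(4z^3Y-2z^7u'\tilde u'\big)\,dz\,.
\ee
The range $z>1/2$ contributes an exponentially small amount.

On $[0,1/2]$ define $A_1$ and $A_2$, which do not depend on $k$, by
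\be
A_1'+A_2=4z^3\Gamma\,,\qquad A_1+\hat fA_2'=0\,,\qquad A_1(0)=A_2(0)=0\,.
\ee
Then $A_1=\frac45z^5+O(z^7)$, and \eqref{YZ} gives
\be
4z^3\Gamma\,Y=\big(A_1Y+A_2\hat fZ\big)'+2z^3A_1\,u'\tilde u'\,.
\ee
The boundary term vanishes at $z=0$ and is exponentially small at $z=1/2$. Up to such terms,
\be
c\,\alpha(1)=\int_0^{1/2}\big(2z^3A_1-2z^7\Gamma\big)\,u'\tilde u'\,dz=\int_0^{1/2}\Big(-\frac25z^8+O(z^{10})\Big)\,u'\tilde u'\,dz\,.
\ee
Rescaling $z$ by $1/k$ and using \eqref{wkb} with dominated convergence, we arrive at
\be
c\,\alpha(1)=-\frac25\,\frac{8!}{(2k)^9}\,\big(1+o(1)\big)=-\frac{63}{2k^9}\,\big(1+o(1)\big)\,.
\ee

\end{document}
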